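\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vis}{Vis}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\def\Z{{\mathbb{Z}}}
\def\F{{\mathbb{F}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\frakn{{\mathfrak{n}}}
\def\HH{{\mathcal{H}}}
\def\VV{{\mathcal{V}}}
\def\WW{{\mathcal{W}}}
\def\PP{{\mathcal{P}}}
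\def\Ex{{\mathbf{E}}}
\def\Pb{{\mathbf{P}}}

\begin{document}
\title{Invisibility of Shafarevich--Tate groups of elliptic curves over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2000 Cremona and Mazur observed that the Shafarevich--Tate group of an elliptic curve over $\Q$ of small conductor is usually visible in the modular Jacobian, and they predicted that this fails when the group is large. We prove a statistical form of their prediction for Drinfeld modular Jacobians over $\F_q(T)$, for curves of fixed height as $q$ tends to infinity in large characteristic. Among the curves of analytic rank zero, the proportion with visible Shafarevich--Tate group is $O(1/\log q)$. Moreover, the order of this group typically has about $\log\log q$ prime factors, while on average only a bounded number of them divide the order of the visible subgroup.
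\end{abstract}
\maketitle

\section{Introduction}\label{intro}
An optimal elliptic curve $\mathcal{E}/\Q$ of conductor $N$ is a subvariety of the modular Jacobian $J_0(N)$. An element of its Shafarevich--Tate group is \emph{visible} if it becomes trivial in $H^1(\Q,J_0(N))$. Cremona and Mazur \cite{CM} examined the curves of conductor at most $5500$ with no rational point of order $2$, and found that the non-trivial elements are visible in the great majority of cases, even inside abelian surfaces in $J_0(N)$. They nevertheless expected this to fail once the Shafarevich--Tate group is large enough. Further visible and invisible examples, in $J_0(N)$ and in other abelian varieties, appear in \cite{AS,JS,Fisher}. We know of no published result, over any global field, that decides which behaviour is typical.

Let $q$ be a power of a prime $p\geq5$ and put $K=\F_q(T)$. An elliptic curve $E/K$ of conductor $\frakn\infty$, split multiplicative at $\infty$, is isogenous to a unique elliptic curve $E_0$ contained in the Drinfeld modular Jacobian $J_0(\frakn)$, see \cite{GR}. Thus the same question makes sense over $K$. We write
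\[
\Sh_E=\Sh(E_0/K),\qquad \Vis_E=\ker\big(\Sh(E_0/K)\to H^1(K,J_0(\frakn))\big).
\]

Fix an integer $d\geq2$. Let $\HH_q$ be the set of equations $E\colon y^2=x^3+Ax+B$, with $A,B\in\F_q[T]$ of the form
\begin{equation}\label{family}
A=-27u^4T^{4d}+(\text{lower terms}),\qquad B=54u^6T^{6d}+(\text{lower terms}),\qquad u\in\F_q^\times,
\end{equation}
such that $\Delta=4A^3+27B^2$ is square-free of degree $12d-1$. The shape \eqref{family} says exactly that the Weierstrass model of height $d$ has a split nodal fibre at $\infty$. The condition on $\Delta$ discards a proportion $O(1/q)$ of these equations. Let $\HH_q^0\subset\HH_q$ consist of the curves with $L(E,1)\neq0$. For them $\Sh_E$ is finite.

In the three theorems below we assume that $p>p_0$, where $p_0$ is a constant depending only on $d$. All implied constants also depend only on $d$. Our first result is that visibility almost always fails.

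\begin{theorem}\label{main visible}
We have $\#\HH_q^0=(\frac12+o(1))\#\HH_q$ as $q\to\infty$. The proportion of $E\in\HH_q^0$ such that $\Vis_E=\Sh_E$ is $O(1/\log q)$.
\end{theorem}

In fact almost every non-trivial primary component of $\Sh_E$ is entirely invisible. For a finite group $G$, let $\omega(G)$ be the number of primes dividing its order.

\begin{theorem}\label{main primes}
We have
\[
\frac{1}{\#\HH_q^0}\sum_{E\in\HH_q^0}\big(\omega(\Sh_E)-\log\log q\big)^2=O(\log\log q)
\qquad\text{and}\qquad
\frac{1}{\#\HH_q^0}\sum_{E\in\HH_q^0}\omega(\Vis_E)=O(1).
\]
\end{theorem}

The invisible elements can be taken of prime order as large as a power of $q$.

\begin{theorem}\label{main large}
Let $0<\varepsilon<1/2$, and let $q$ be large in terms of $d$ and $\varepsilon$. For all $E\in\HH_q^0$ outside a proportion $O(1/\log(1/\varepsilon))$, there is a prime $\ell>q^{\varepsilon}$ such that $\Sh_E[\ell]\neq0$ and $\Vis_E[\ell]=0$.
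\end{theorem}

As in \cite{CM}, we detect invisible elements by the fact that the modular degree kills $\Vis_E$. Papikian's formula for this degree reduces the problem to comparing the prime factors of $L(E,1)$ and $L(\Sym^2E,2)$. We show that these two numbers are essentially independent modulo all primes from a constant up to a small power of $q$. The monodromy of $L(E,s)$ in Weierstrass families was determined by de Jong and Katz \cite{dJK}, and the distribution of the $n$-Selmer group, for fixed $n$ and large $q$, by Feng, Landesman and Rains \cite{FLR}. We compute monodromy by the moment method of Katz \cite{KatzMMP}, who treats Weierstrass families without our condition at $\infty$. Our use of monodromy modulo many primes at once follows Kowalski \cite{Kowalski}.

These theorems concern the limit of large $q$. They do not decide the question over $\Q$, or over a fixed field $\F_q(T)$.

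\section{Preliminaries}
This section expresses the primes dividing $\#\Sh_E$ and $\#\Vis_E$ in terms of two Frobenius matrices. Let $E\in\HH_q$. All its singular fibres have type $I_1$, and there are $12d$ of them over $\overline{\F}_q$, including the one at $\infty$. In particular $E$ is non-isotrivial and $\frakn=(\Delta)$.

All $L$-functions include the Euler factor at $\infty$. Then $L(E,s)$ and $L(\Sym^2E,s)$ are polynomials in $q^{-s}$ with integer coefficients, so that
\[
\Lambda(E)=L(E,1)\qquad\text{and}\qquad \Sigma(E)=L(\Sym^2E,2)
\]
belong to $\Z[1/p]$. Divisibility by a prime $\ell\neq p$ is understood in this ring.

\subsection{Modular Degree and Visibility}
Let $m$ be the degree of the optimal parametrization $X_0(\frakn)\to E_0$. The composition $E_0\to J_0(\frakn)\to E_0$ is multiplication by $m$, hence $m$ kills $\Vis_E$. Papikian \cite{Pap02}, \cite[Proposition 1.3]{Pap07} expresses $m$ through $\Sigma(E)$ and the Manin constant, and the latter is a power of $p$ by P\'al \cite[Proposition 1.2]{Pal}. Combining them as in the proof of \cite[Lemma 2.4]{Caro} gives
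\begin{equation}\label{degree}
-v_\infty(j_{E_0})\cdot m=p^{a}\,\Sigma(E)\qquad\text{for some }a\in\Z.
\end{equation}

\begin{lemma}\label{criterion}
Let $E\in\HH_q^0$, and let $\ell>13$ be a prime different from $p$. Then $\Sh_E$ is finite, and:
\begin{enumerate}[(i)]
\item $\ell\mid\#\Sh_E$ if and only if $\ell\mid\Lambda(E)$;
\item if $\ell\mid\#\Vis_E$, then $\ell$ divides both $\Lambda(E)$ and $\Sigma(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The curve $E$ has no $K$-rational subgroup of order $\ell$. Such a subgroup would give a non-constant map from $\P^1$ to the classical modular curve $X_0(\ell)$ over $\F_q$, which has positive genus. Hence an isogeny $E\to E_0$ of least degree has degree prime to $\ell$, and it identifies the $\ell$-primary parts of the Shafarevich--Tate groups.

Since $L(E,1)\neq0$, the theorems of Tate \cite{Tate} and Milne \cite{Milne} show that the Mordell--Weil and Shafarevich--Tate groups of $E$ and $E_0$ are finite, and that the Birch and Swinnerton-Dyer formula holds. The Tamagawa numbers of $E$ are $1$, so
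\[
\Lambda(E)=q^{1-d}\,\frac{\#\Sh(E/K)}{(\#E(K))^2}.
\]
As $\ell\nmid\#E(K)$, this proves (i). If $\ell\mid\#\Vis_E$ then $\ell\mid m$, and (ii) follows from (i) and \eqref{degree}.
\end{proof}

\subsection{$L$-functions}
Let $X\to\P^1$ be the Weierstrass model of $E$, which is a smooth surface. The fibre product $X\times_{\P^1}X$ has one ordinary double point over each of the $12d$ singular values, and is smooth elsewhere. Let $Y$ be the smooth projective threefold obtained by blowing up these points. Cohomology is taken over $\overline{\F}_q$ with coefficients in $\Q_\ell$, and $F$ is the geometric Frobenius.

Let $H^2(X)_0$ be the orthogonal complement of the fibre and the zero section in $H^2(X)$. Since all fibres are irreducible, it has dimension $n=12d-4$ and
\begin{equation}\label{L1}
L(E,s)=\det(1-q^{-s}F\mid H^2(X)_0),
\end{equation}
see \cite[Lecture 3]{Ulmer}. For $t\in\P^1(\F_q)$ put $a_t=q+1-\#X_t(\F_q)$. Put $b_t=a_t^2-q$ if $X_t$ is smooth, and $b_t=a_t^2=1$ otherwise. Comparing coefficients in \eqref{L1} gives $\tr(F\mid H^2(X)_0)=-\sum_ta_t$.

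\begin{lemma}\label{threefold}
The space $H^3(Y)$ has dimension $n'=24d-6$, and
\[
L(\Sym^2E,s)=\det(1-q^{-s}F\mid H^3(Y)).
\]
In particular $\tr(F\mid H^3(Y))=-\sum_tb_t$.
\end{lemma}
\begin{proof}
Let $\mathcal{S}$ be the middle extension to $\P^1$ of the symmetric square of the $H^1$ of the smooth fibres, and let $M=H^1(\P^1,\mathcal{S})$. The other cohomology groups of $\mathcal{S}$ vanish because $E$ is non-isotrivial. Thus $L(\Sym^2E,s)=\det(1-q^{-s}F\mid M)$ and $\tr(F\mid M)=-\sum_tb_t$. The sheaf $\mathcal{S}$ is tame of rank $3$, and its rank drops by $2$ at $12d$ points, so $\dim M=24d-6$. By \cite{WeilII}, $M$ is pure of weight $3$.

If $s$ is the number of singular fibres over points of $\P^1(\F_q)$, then
\[
\sum_t\#X_t(\F_q)^2=(q+1)^3+2(q+1)\tr(F\mid H^2(X)_0)+q(q+1-s)-\tr(F\mid M).
\]
To obtain $\#Y(\F_q)$ we replace $s$ points by $s$ smooth quadric surfaces. The same count is valid over every finite extension of $\F_q$, and every term other than $\tr(F\mid M)$ is a sum of powers of Weil numbers of even weight. By the Weil conjectures for $Y$, the eigenvalues of $F$ on $H^3(Y)$ and on $M$ coincide, with multiplicities.
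\end{proof}

\subsection{Finite Classical Groups}
For a non-degenerate quadratic space $V$ over $\F_\ell$, with $\ell$ odd and $\dim V\geq3$, let $\Omega(V)$ be the commutator subgroup of $\Or(V)$. It is the common kernel of the determinant and the spinor norm. The next estimates are standard; much finer ones are given in \cite{FLR}.

\begin{lemma}\label{groups}
Let $\ell$ be an odd prime.
\begin{enumerate}[(i)]
\item If $V$ has even dimension at least $8$, then in each coset of $\Omega(V)$ in $\SO(V)$ the proportion of elements with eigenvalue $1$ is $\ell^{-1}+O(\ell^{-2})$.
\item If $W$ is a symplectic space over $\F_\ell$, then in each coset of $\Sp(W)$ in $\GSp(W)$ this proportion is at most $1/(\ell-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let a finite group with normal subgroup $H$ act on a finite set. The mean number of fixed points of an element of a coset $\gamma H$ is the number of $H$-orbits preserved by $\gamma$. Put $Z(g)=\#\ker(g-1)$. As $\Sp(W)$ has two orbits on $W$, the mean of $Z-1$ in case (ii) is $1$. This proves (ii).

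By Witt's theorem, the $\Or(V)$-orbit of a linear map $\F_\ell^r\to V$ is determined by its kernel and by the quadratic form induced on the quotient. For $r\leq2$ every possibility occurs, because $V$ contains the sum of two hyperbolic planes. Hence there are $1+\ell$ orbits on $V$, and $1+(\ell+1)\ell+\ell^3=(1+\ell)(1+\ell^2)$ orbits on $V^2$. These are also the orbits of $\Omega(V)$. Indeed, two vectors lie in a non-degenerate subspace of dimension at most $4$, and the orthogonal group of its complement maps onto $\Or(V)/\Omega(V)$.

It follows that on each coset the mean of $Z-1$ is $\ell$, and the mean of $(Z-1)(Z-\ell^2)$ is $\ell^2$. The fixed space of an element of $\SO(V)$ has even codimension, so $Z\in\{1,\ell^2,\ell^4,\dots\}$. By the second mean, the elements with $Z\geq\ell^4$ contribute at most $\ell^2/(\ell^4-\ell^2)$ to the first. Their proportion is therefore $O(\ell^{-2})$, and the proportion with $Z=\ell^2$ is $(\ell+O(\ell^{-2}))/(\ell^2-1)$.
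\end{proof}

\section{Monodromy for Curves of Fixed Height}
Let $S=\mathbb{G}_m\times\mathbb{A}^{10d}$ over $\Z[1/6]$, with coordinates $u$ and the lower coefficients in \eqref{family}. Let $U\subset S$ be the open subscheme where $\Delta$ is square-free of degree $12d-1$. The map $U(\F_q)\to\HH_q$ is exactly two-to-one, so we may compute proportions in $U(\F_q)$. To see that $U(\C)\neq\emptyset$, start with $A=T^{4d}$ and $B=1$, and move one of the $12d$ simple roots of $\Delta$ to $\infty$.

The varieties $X$ and $Y$ form smooth projective families over $U$. For $Y$, this holds because the fibre product has \'etale local equation $xy=x'y'$ along its singular locus. On $U[1/\ell]$ we obtain lisse $\Z_\ell$-sheaves $\VV_\ell$ and $\WW_\ell$, with stalks $H^2(X,\Z_\ell(1))_0$ and $H^3(Y,\Z_\ell(2))$ modulo torsion. Their monodromy lies in an orthogonal group and in a group of symplectic similitudes, respectively. If $z\in U(\F_q)$ corresponds to $E$, with Frobenius $F_z$, then \eqref{L1} and Lemma \ref{threefold} give
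\begin{equation}\label{values}
\Lambda(E)=\det(1-F_z\mid\VV_\ell),\qquad \Sigma(E)=\det(1-F_z\mid\WW_\ell).
\end{equation}
Singular cohomology gives corresponding lattices $V$ and $W$, on which $\pi_1(U(\C))$ acts through groups $\Gamma_V\subset\Or(V)$ and $\Gamma_W\subset\Sp(W)$.

By resolution of singularities, we can choose $p_0$ such that, after inverting the primes up to $p_0$, the scheme $U$ is the complement of a relative normal crossings divisor in a smooth projective scheme with geometrically connected fibres. Let $p>p_0$, let $R$ be the ring of Witt vectors of $\overline{\F}_p$, and embed $R$ in $\C$. Finite \'etale covers of $U_R$ are tame along the boundary, by Abhyankar's lemma. The tame specialization theorems \cite[Expos\'e XIII]{SGA1}, \cite[\S4.7]{KatzSE} then give the following.
\begin{itemize}
\item[(S)] A lisse sheaf on $U_R$, with finite or $\ell$-adic coefficients prime to $p$, has the same monodromy group and the same compactly supported cohomology on $U_{\overline{\F}_p}$ as on $U_\C$.
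\end{itemize}

\begin{proposition}\label{dense}
The groups $\Gamma_V$ and $\Gamma_W$ are Zariski dense in $\Or_n$ and $\Sp_{n'}$, respectively.
\end{proposition}
\begin{proof}
We use the theorem of Guralnick and Tiep \cite[Theorem 1.4]{GT}: if a closed subgroup of $\Or_r(\C)$ or $\Sp_r(\C)$, with $r\geq8$, has reductive identity component and has the same invariants as the whole group in the eighth tensor power of $\C^r$, then it contains $\SO_r$ or $\Sp_r$, respectively. For the whole group these invariants have dimension $105$.

Fix a prime $p>p_0$ and let $q$ run through its powers. Choose a point of $S(\F_q)$ uniformly at random, and write $\Ex$ for the mean. With $\chi$ the quadratic character of $\F_q$, put
\[
\xi_t=-q^{-1/2}\sum_{x\in\F_q}\chi\big(x^3+A(t)x+B(t)\big),\qquad \eta_t=\xi_t^2-1\qquad(t\in\F_q).
\]
Then $|\xi_t|\leq2$. Since $4d\geq8$, the pairs $(A(t),B(t))$ at any eight distinct points are independent and uniform in $\F_q^2$. Orthogonality gives $\Ex\xi_t=0$ and $\Ex\xi_t^2=1-1/q$. The Sato--Tate law for the family $y^2=x^3+ax+b$ gives $\Ex\xi_t^4\to2$, see \cite{Birch} and \cite[\S3.5]{WeilII}. Thus $\Ex\eta_t=-1/q$ and $\Ex\eta_t^2\to1$.

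Expand $\Ex(q^{-1/2}\sum_t\eta_t)^8$, and group the terms by the partition of the eight indices into equal values. The sum over an index that occurs only once is $O(1)$. So a partition with $r$ blocks of size at least two contributes $O(q^{r-4})$. The case $r=4$ consists of the $105$ partitions into pairs, each of which contributes $1+o(1)$. The same argument applies to $\xi_t$. Therefore
\begin{equation}\label{moments}
\Ex\Big(q^{-1/2}\sum_t\xi_t\Big)^8\longrightarrow105,\qquad \Ex\Big(q^{-1/2}\sum_t\eta_t\Big)^8\longrightarrow105.
\end{equation}

For $z\in U(\F_q)$, the trace formulas of Section 2.2 show that
\[
\tr(F_z\mid\VV_\ell)=-q^{-1/2}\sum_t\xi_t+O(q^{-1/2}),\qquad
q^{1/2}\tr(F_z\mid\WW_\ell)=-q^{-1/2}\sum_t\eta_t+O(q^{-1/2}).
\]
Eighth powers are non-negative, and $\#U(\F_q)/\#S(\F_q)\to1$. By \eqref{moments}, the mean over $U(\F_q)$ of the eighth power of either left-hand side has upper limit at most $105$.

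Both sheaves are pure. By the Lefschetz trace formula and \cite{WeilII}, this upper limit equals the dimension of the top compactly supported cohomology of the eighth tensor power. The sheaves are geometrically semisimple over $\Q_\ell$, again by \cite{WeilII}, so this is the dimension of the geometric invariants. The theorem of Guralnick and Tiep, together with (S), now shows that the Zariski closures of $\Gamma_V$ and $\Gamma_W$ contain $\SO_n$ and $\Sp_{n'}$.

It remains to find an element of $\Gamma_V$ of determinant $-1$. Take a point of $U(\C)$ and put $f(x,T)=x^3+Ax+B$. The Hessian determinant $6x(A''x+B'')-A'^2$ is not identically zero, so the gradient map of $f$ is dominant. Replace $f$ by $f+\alpha x+\beta T$ with $\alpha,\beta$ general. We remain in $U$, and now $f$ has critical points, all of them non-degenerate. The critical values are distinct, since the gradient of a critical value with respect to $(\alpha,\beta)$ is the corresponding critical point.

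Consider the surfaces $y^2=f(x,T)-c$, for $c\in\C$. They are smooth along the zero section and the fibre at $\infty$, and all but finitely many of them come from $U$. When $c$ is a critical value, the surface has exactly one ordinary double point. By the Picard--Lefschetz formula, the monodromy around this value is a reflection in $V$.
\end{proof}

Write $\Omega_\ell=\Omega(V/\ell V)$ and $\Sp_{(\ell)}=\Sp(W/\ell W)$. For a square-free odd integer $k$, put
\[
H_k=\prod_{\ell\mid k}\big(\Omega_\ell\times\Sp_{(\ell)}\big).
\]

\begin{lemma}\label{product}
There is $\ell_0\geq13$, depending only on $d$, with the following property. If $k$ is square-free and all its prime factors exceed $\ell_0$, then the image of $\pi_1(U(\C))$ acting on $(V\oplus W)/k$ contains $H_k$.
\end{lemma}
\begin{proof}
By Nori's theorem \cite[Theorem 5.1]{Nori}, if a finitely generated subgroup of $\GL_r(\Z)$ has Zariski closure $\mathbf{G}$, then for all large $\ell$ its reduction contains every element of order $\ell$ of $\mathbf{G}(\F_\ell)$. The groups $\Omega_\ell$ and $\Sp_{(\ell)}$ are quasi-simple, hence generated by such elements. By Proposition \ref{dense} they lie in the reductions of $\Gamma_V$ and $\Gamma_W$ for all $\ell>\ell_0$.

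The commutator subgroup of the image modulo $k$ is therefore a subgroup of $H_k$ that maps onto each factor $\Omega_\ell$ and $\Sp_{(\ell)}$. The simple quotients of these factors are pairwise non-isomorphic, because $n\geq20$. By Goursat's lemma and induction on the number of factors, this subgroup is all of $H_k$.
\end{proof}

Call $k$ \emph{admissible} if it is square-free and its prime factors are greater than $\ell_0$ and different from $p$. For admissible $k>1$, let $G_k$ be the image of $\pi_1(U_{\F_q})$ acting on $\bigoplus_{\ell\mid k}(\VV_\ell\oplus\WW_\ell)/\ell$. Then $\#G_k\leq k^{\kappa}$, where $\kappa=n^2+n'^2$. By \eqref{L1} and the Chebotarev density theorem, the determinant of $\VV_\ell$ does not depend on $\ell$. We regard it as a character $\sigma\colon G_k\to\{\pm1\}$. Let $\Ex^+$ and $\Pb^+$ denote mean and proportion over the points $z\in U(\F_q)$ with $\sigma(F_z)=1$. Enlarging $p_0$, we may assume from now on that $q$ is large in terms of $d$.

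\begin{proposition}\label{equidistribution}
The proportion of $z\in U(\F_q)$ with $\sigma(F_z)=1$ is $\frac12+O(q^{-1/2})$. Let $k>1$ be admissible, and let $\varphi$ be a real class function on $G_k$ with $|\varphi|\leq M$. If the mean of $\varphi$ on every coset of $H_k$ in $\ker\sigma$ lies in an interval $I$, then $\Ex^+\varphi(F_z)$ lies within $O(Mk^{\kappa}q^{-1/2})$ of $I$.
\end{proposition}
\begin{proof}
Let $G^{\mathrm{geo}}\subset G_k$ be the geometric monodromy group. It is normal, and the $F_z$ all lie in one coset $C$ of it. An irreducible representation $\rho$ of $G_k$ that is trivial on $G^{\mathrm{geo}}$ has constant trace on $C$.

Any other irreducible $\rho$ has no $G^{\mathrm{geo}}$-invariants. Its trace has mean zero on $C$, and the associated $\overline{\Q}_2$-sheaf has no compactly supported cohomology in top degree. By (S) this sheaf extends to $U_R$ and its cohomology can be computed on $U(\C)$. This manifold has the homotopy type of a finite complex, so the sum of the Betti numbers is $O(\dim\rho)$. By \cite{WeilII}, the mean of $\tr\rho(F_z)$ over $U(\F_q)$ is $O(q^{-1/2}\dim\rho)$.

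If a class function $\psi=\sum_\rho c_\rho\tr\rho$ is bounded by $M$, then $\sum_\rho|c_\rho|\dim\rho\leq M(\#G_k)^{1/2}$. Hence the mean of $\psi(F_z)$ differs from the mean of $\psi$ on $C$ by $O(Mk^{\kappa}q^{-1/2})$.

By (S), Proposition \ref{dense} and Lemma \ref{product}, the character $\sigma$ is non-trivial on $G^{\mathrm{geo}}$ and $H_k\subset G^{\mathrm{geo}}$. Taking $\rho=\sigma$ gives the first assertion. Also $C$ is a union of cosets of $H_k$, exactly half of which lie in $\ker\sigma$. Taking $\psi=\varphi\cdot(1+\sigma)/2$ gives the second.
\end{proof}

\section{Invisibility for Curves of Fixed Height}
Put $\delta=1/(4\kappa+20)$ and $Q=q^{\delta}$. Then
\begin{equation}\label{error}
k^{\kappa}q^{-1/2}\leq Q^{-10}\qquad\text{for }k\leq Q^2.
\end{equation}
Let $\PP$ be the set of primes $\ell\neq p$ with $\ell_0<\ell\leq Q$.

\begin{lemma}\label{densities}
For distinct $\ell,\ell'\in\PP$ we have:
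\begin{enumerate}[(i)]
\item $\Pb^+(\ell\mid\Lambda)=\ell^{-1}+O(\ell^{-2})$;
\item $\Pb^+(\ell\ell'\mid\Lambda)=(\ell\ell')^{-1}\big(1+O(\ell^{-1}+\ell'^{-1})\big)$;
\item $\Pb^+(\ell\mid\Lambda\text{ and }\ell\mid\Sigma)=O(\ell^{-2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{values}, the conditions $\ell\mid\Lambda$ and $\ell\mid\Sigma$ say that $F_z$ has eigenvalue $1$ on $\VV_\ell/\ell$ and on $\WW_\ell/\ell$. A coset of $H_k$ is a product of cosets of its factors, so on it these conditions are independent. Their proportions are given by Lemma \ref{groups}. Now apply Proposition \ref{equidistribution} with $k=\ell$ or $k=\ell\ell'$. The error \eqref{error} is absorbed by the stated ones.
\end{proof}

\begin{lemma}\label{rank zero}
If $\Lambda\neq0$ then $\sigma(F_z)=1$. Moreover $\Pb^+(\Lambda=0)=O(1/Q)$.
\end{lemma}
\begin{proof}
An orthogonal transformation of determinant $-1$ in even dimension has eigenvalue $1$. This gives the first assertion. By Bertrand's postulate there is $\ell\in\PP$ with $\ell>Q/4$. If $\Lambda=0$ then $\ell\mid\Lambda$, so the second follows from Lemma \ref{densities}(i).
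\end{proof}

In particular, the mean over $\HH_q^0$ of a non-negative function is at most twice its mean $\Ex^+$. We use this repeatedly below. The first theorem now follows from a form of Selberg's sieve.

\begin{proof}[Proof of Theorem \ref{main visible}]
The size of $\HH_q^0$ is given by Proposition \ref{equidistribution} and Lemma \ref{rank zero}.

For $\ell\in\PP$, let $I_\ell$ be the indicator function of the elements of $G_\ell$ that have eigenvalue $1$ on $\VV_\ell/\ell$ but not on $\WW_\ell/\ell$. By Lemma \ref{criterion}, if $E\in\HH_q^0$ and $\Vis_E=\Sh_E$, then $I_\ell(F_z)=0$ for every $\ell\in\PP$.

For $g\in\ker\sigma$, let $r_\ell(g)$ be the mean of $I_\ell$ on $gH_\ell$. By Lemma \ref{groups} we have $r_\ell=\ell^{-1}+O(\ell^{-2})$, and we enlarge $\ell_0$ so that $r_\ell\geq1/(2\ell)$. Define a class function on $G_\ell$ by
\[
f_\ell=1-I_\ell/r_\ell\quad\text{on }\ker\sigma,\qquad f_\ell=1\quad\text{elsewhere}.
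\]
Then $|f_\ell|\leq\ell^2$. On each coset of $H_\ell$ in $\ker\sigma$, the mean of $f_\ell$ is $0$ and the mean of $f_\ell^2$ is $r_\ell^{-1}-1\leq\ell+c_1$, for a constant $c_1$. For admissible $k\leq Q$ put $f_k=\prod_{\ell\mid k}f_\ell$, with $f_1=1$. We apply Proposition \ref{equidistribution} to $f_kf_{k'}$, with the least common multiple of $k$ and $k'$ as modulus and $M=Q^4$. By \eqref{error},
\[
\Ex^+(f_kf_{k'})=O(Q^{-6})\quad(k\neq k'),\qquad \Ex^+(f_k^2)\leq\prod_{\ell\mid k}(\ell+c_1)+O(Q^{-6}).
\]
Summing over admissible $k\leq Q$, we obtain
\[
\Ex^+\Big(\sum_k\frac{f_k}{k}\Big)^2\leq\prod_{\ell\in\PP}\Big(1+\frac{\ell+c_1}{\ell^2}\Big)+O(Q^{-4})\ll\log Q.
\]
On the other hand, if all the $I_\ell$ vanish at $F_z$, then every $f_k$ equals $1$ there, and
\[
\sum_k\frac{f_k}{k}\geq\Big(\sum_{\substack{j\leq Q\\ j\text{ square-free}}}\frac1j\Big)\prod_{\ell\leq\ell_0\text{ or }\ell=p}\Big(1+\frac1\ell\Big)^{-1}\gg\log Q.
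\]
The proportion of such points is therefore $O(1/\log Q)=O(1/\log q)$.
\end{proof}

The other two theorems use Tur\'an's variance method. For $\PP'\subset\PP$, let $N_{\PP'}$ be the number of $\ell\in\PP'$ dividing $\Lambda$, and put $\mu_{\PP'}=\sum_{\ell\in\PP'}1/\ell$.

\begin{lemma}\label{variance}
We have $\Ex^+(N_{\PP'}-\mu_{\PP'})^2=O(\mu_{\PP'}+1)$.
\end{lemma}
\begin{proof}
Drop the subscripts. Lemma \ref{densities}(i) gives $\Ex^+N=\mu+O(1)$, and Lemma \ref{densities}(ii) gives $\Ex^+N^2\leq\Ex^+N+\mu^2+O(\mu)$. Substitute these in $\Ex^+N^2-2\mu\Ex^+N+\mu^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main primes}]
Let $E\in\HH_q^0$. By \eqref{L1} and the Weil conjectures, $q^n\Lambda(E)$ is a non-zero integer of absolute value at most $(2q)^n$. Hence it has $O(1)$ prime factors greater than $Q$. By Lemma \ref{criterion}(i), only $O(1)$ primes outside $\PP$ divide $\#\Sh_E$, and
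\[
\omega(\Sh_E)=N_{\PP}+O(1).
\]
Mertens' theorem gives $\mu_\PP=\log\log q+O(1)$, so the first estimate follows from Lemma \ref{variance}.

Likewise, since $\Vis_E\subset\Sh_E$, Lemma \ref{criterion}(ii) gives
\[
\omega(\Vis_E)\leq\#\{\ell\in\PP\colon \ell\mid\Lambda(E)\text{ and }\ell\mid\Sigma(E)\}+O(1).
\]
By Lemma \ref{densities}(iii), the mean of the right-hand side is $O(1+\sum_\ell\ell^{-2})=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main large}]
We may assume that $\varepsilon<\delta^2$, since otherwise the bound is trivial for a suitable implied constant. Let $\PP'$ consist of the primes of $\PP$ greater than $q^\varepsilon$. For large $q$ we have
\[
\mu_{\PP'}=\log(\delta/\varepsilon)+o(1)\geq\tfrac13\log(1/\varepsilon).
\]
By Lemma \ref{variance} and Chebyshev's inequality, the curves with $N_{\PP'}=0$ have proportion $O(1/\log(1/\varepsilon))$. By Lemma \ref{densities}(iii), those for which some $\ell\in\PP'$ divides both $\Lambda$ and $\Sigma$ have proportion $O(q^{-\varepsilon})$. For every other $E\in\HH_q^0$ there is a prime $\ell\in\PP'$ that divides $\Lambda(E)$ and not $\Sigma(E)$. Lemma \ref{criterion} shows that $\Sh_E[\ell]\neq0$ and $\Vis_E[\ell]=0$.
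\end{proof}

\end{document}
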